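\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\renewcommand{\t}{\tilde}
\newcommand{\rep}[1]{{\bf #1}}
\newcommand{\brep}[1]{\overline{\bf #1}}

\begin{document}

\title{\bf Single-sector supersymmetry breaking with unification and without spectators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a single-sector model, one gauge theory breaks supersymmetry and produces the light generations as bound states. The known calculable examples either need elementary spectators to remove unwanted composites, or have so much charged matter that compositeness must set in close to the GUT scale. We show that this is unavoidable in SQCD with preons in $SU(5)$ multiplets. A sum rule for the fifth-order index classifies all spectator-free models, for every classical gauge group and arbitrary representations, and only the known $Sp(14)$ spectrum survives. We then construct a model that avoids the obstruction. It is $SU(8)$ SQCD with nine flavors, whose preons form incomplete multiplets. It has two composite generations, no spectators, a calculable metastable vacuum and unsuppressed gaugino masses. It preserves one-loop gauge coupling unification at weak coupling. Above the compositeness scale its beta functions exceed those of the MSSM by 4, compared with 24 for $Sp(14)$. We prove that 4 is the minimum in this framework and that only the $SU(8)$ preon content attains it.
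\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The lightness of the first two generations and the smallness of the supersymmetry breaking scale could have a common origin in a new strong interaction. If the light quarks and leptons are bound states of preons, their Yukawa couplings come from irrelevant operators and are small. If the same interaction breaks supersymmetry, their superpartners feel the breaking directly. This is the single-sector proposal of~\cite{ALT,LT}.

Franco and Kachru~\cite{FK} made the proposal calculable by placing the composite generations among the mesons of SQCD in the metastable vacuum of Intriligator, Seiberg and Shih (ISS)~\cite{ISS}. Realistic textures were obtained in~\cite{Craig}. These theories also produce many unwanted composites, which are paired with elementary ``spectator'' fields introduced for that purpose.

Behbahani, Craig and Torroba~\cite{BCT} reduced the number of spectators by giving the preons chiral $SU(5)$ quantum numbers. They scanned $Sp$ theories with magnetic group $Sp(2)$, at most 30 fundamentals, and preons in representations of dimension at most 10. One model needed no spectators. Its messenger index is 8, too large for perturbative unification with light messengers, and they left the removal of this defect as an open problem. Later work obtained split families with unification from deconstructed gauge groups instead~\cite{CGK,CDG}. There has also been progress on confining theories that change the net number of generations~\cite{RT,flow}, where composites are again paired with elementary fields. We know of no calculable single-sector model that is both spectator-free and perturbatively unified with light messengers.

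Two questions therefore remain. Would a wider search, with other groups and larger representations, turn up a better model? If not, which assumption has to be given up? We answer both.

\subsection{Overview}

In \S\ref{sec:setup} we define the class of theories. In \S\ref{sec:index} we show that, for preons in $SU(5)$ multiplets, the number of composite generations is a multiple of $N$, $N+12$ or $N-12$ for gauge group $SU(N)$, $SO(N)$ or $Sp(N)$. This replaces the scan of~\cite{BCT} by a complete classification, with no limit on the rank, the number of flavors or the representations. Their model is the only solution.

The assumption to give up is that the preons fill $SU(5)$ multiplets. In \S\ref{sec:SU8} we present a family of spectator-free $SU(N)$ theories whose preons shift the three beta functions equally precisely when there are two composite generations. That member is $SU(8)$ with nine flavors, and we prove that it is the unique minimal theory with these properties. In \S\ref{sec:vacuum} we establish its metastable vacuum and compute the soft masses. In \S\ref{sec:unif} we follow the gauge couplings to the GUT scale. Two calculations are placed in appendices.

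Several ingredients are borrowed. Preons that separately carry Pati--Salam color and weak isospin are an old idea~\cite{GMY,Pati}. Luty and Mohapatra~\cite{LM} used $SU(8)$ with nine flavors and a different embedding, in which three generations of quarks are mesons and the leptons are baryons. Supersymmetry breaking was added to that model in~\cite{Luty} using elementary singlets, and extra elementary doublets then led to a nearby Landau pole. Raby and Wingerter~\cite{RW} noticed, in the context of string exotics, that the set of charges carried by our preons shifts the three beta functions equally. Our gaugino masses arise through the mechanism of Murayama and Nomura~\cite{MN}, with composites in place of their elementary messengers. What is new here is the classification, the $SU(8)$ single-sector model with its vacuum, and the proof of minimality.

\section{Chirality and the composite spectrum}\label{sec:setup}

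\subsection{Basic SQCD setup}

We consider $SU(N)$, $SO(N)$ or $Sp(N)$ SQCD with $N_f$ fundamentals, together with $N_f$ antifundamentals for $SU(N)$. Throughout, $N$ is the dimension of the fundamental representation. It is even for $Sp(N)$, and $SU(2)$ is treated as $Sp(2)$. The Standard Model (SM) group is a weakly gauged subgroup of the flavor group.

Our dynamical input is Seiberg duality~\cite{Seiberg,SOSp}. Below the strong scale $\Lambda$ the theory is described by mesons and by magnetic quarks with $\t N$ colors, where $\t N$ is given in (\ref{eq:table}). In an ISS vacuum the magnetic quarks condense and lock the magnetic color to an $\t N$-dimensional subspace $R_0$ of flavor space. Usually $R_0$ is SM-neutral, but we need not assume this.

For $SO$ and $Sp$ the flavor representation is then $A+R_0$, with $R_0$ self-conjugate. For $SU$ the quarks are in $A+R_0$ and the antiquarks in $B+\overline R_0$. We write $P=A$ in the first case and $P=A+B$ in the second.

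The mesons with one index in $R_0$ (called $Z$) are conjugate to the magnetic quarks outside $R_0$ (called $\rho$), and the two pair up. The fields with all indices in $R_0$ form self-conjugate representations. Hence all net chirality resides in the remaining block $\phi$ of the meson:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & \t N & \dim A & \phi & N_* \\ \hline
SU(N) & N_f-N & N=\dim B & A\otimes B & N\\
SO(N) & N_f-N+4 & N-4 & {\rm Sym}^2A & N+12\\
Sp(N) & N_f-N-4 & N+4 & \Lambda^2A & N-12
\end{array}
\end{equation}
The last column is used in \S\ref{sec:index}.

\subsection{Spectator-free models}

We call a model \emph{spectator-free} if its only elementary SM-charged fields, besides the preons, are MSSM fields. In $SU(5)$ notation this requires
\begin{equation}\label{eq:free}
\phi=n_{10}\times\rep{10}+n_5\times\brep5+(\text{self-conjugate}),\qquad 0\le n_{10},n_5\le3,
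\end{equation}
with $n_{10}$ and $n_5$ not both zero. This is the type c) of~\cite{BCT}, including its ten-centered version. The self-conjugate part can be made massive without adding fields. When $n_{10}=n_5$ we call the common value $g$.

We denote by $b_i(R)$ the contribution of a chiral multiplet $R$ to the three one-loop beta functions, normalized so that $\rep5+\brep5$ gives $(b_1,b_2,b_3)=(1,1,1)$. A representation is \emph{universal} if the three numbers agree, and then we write $b(R)$. Two quantities measure the cost of a model. One is the messenger index of the $(\rho,Z)$ sector, $N_{mess}=2\t N\,b(P)$. The other is the excess $\Delta b$ of the beta functions over those of the MSSM above $\Lambda$. In a spectator-free model with preon flavor representation $R$,
\begin{equation}\label{eq:Db}
\Delta b=N\,b(R)-2g .
\end{equation}

\section{Preons in $SU(5)$ multiplets: analysis of the SM index}\label{sec:index}

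\subsection{Calculation of the index}

Let $t$ be a traceless diagonal $5\times5$ matrix and $p_k=\sum_jt_j^k$. The invariant polynomials of $SU(5)$ are freely generated by $p_2,\dots,p_5$. For any representation $R$ we can therefore define $a(R)$ and $c(R)$ by
\begin{equation}
\Tr_R\,t^3=a(R)\,p_3,\qquad \Tr_R\,t^5=c(R)\,p_5+d(R)\,p_2p_3 .
\end{equation}
Here $a$ is the anomaly coefficient and $c$ is the fifth-order index (see e.g.~\cite{OP}). Both are additive and change sign under conjugation, so they depend only on the net chirality of $R$.

The characters of products are
\begin{equation}
\Tr_{R\otimes R'}\,e^t=\Tr_R\,e^t\;\Tr_{R'}\,e^t,\qquad
\Tr_{{\rm Sym}^2R,\;\Lambda^2R}\;e^t=\tfrac12\left[(\Tr_R\,e^t)^2\pm\Tr_R\,e^{2t}\right].
\end{equation}
We expand to third and fifth order. Since $\Tr_R\,t=0$, there are no cross terms at third order, and those at fifth order are proportional to $p_2p_3$. Thus both $a$ and $c$ obey the Leibniz rule
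\begin{equation}\label{eq:leibniz}
c(R\otimes R')=\dim R\;c(R')+\dim R'\;c(R),
\end{equation}
and for the symmetric (upper sign) and antisymmetric squares
\begin{equation}\label{eq:squares}
a=(\dim R\pm4)\,a(R),\qquad c=(\dim R\pm16)\,c(R).
\end{equation}
It is convenient to introduce $\nu=(a-c)/12$. The nontrivial irreducible representations of dimension less than 24 are, up to conjugation,
\begin{equation}\label{eq:small}
\begin{array}{c|ccc}
 &\rep5&\rep{10}&\rep{15}\\ \hline
a&1&1&9\\
c&1&-11&21\\
\nu&0&1&-1
\end{array}
\end{equation}

The key fact is that \emph{$\nu(R)$ is an integer for every $R$}. Indeed, every character of $SU(5)$ is a polynomial with integer coefficients in the characters of $\rep5,\rep{10},\brep{10},\brep5$. The function $\nu$ is an integer on these four, it is additive, and it obeys (\ref{eq:leibniz}).

Applying (\ref{eq:leibniz}) and (\ref{eq:squares}) to the three rows of (\ref{eq:table}) gives $a(\phi)=N\,a(P)$ and $c(\phi)=N_*\,c(P)$. For a spectator-free model, therefore,
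\begin{equation}\label{eq:rules}
n_{10}-n_5=N\,a(P),\qquad 11\,n_{10}+n_5=-N_*\,c(P).
\end{equation}
The first equation is anomaly matching. For $N\ge4$ it forces $a(P)=0$ and $n_{10}=n_5=g$, because $|n_{10}-n_5|\le3$. Then $c(P)=-12\,\nu(P)$, and the second equation becomes the sum rule
\begin{equation}\label{eq:sumrule}
\boxed{\,g=N_*\,\nu(P),\qquad \nu(P)\in\mathbb Z\,.}
\end{equation}

\subsection{Solutions}\label{subsec:sols}

First take $N\le3$. For $SU(3)$, the representations $A$ and $B$ are three-dimensional and hence trivial. For $SO(N)$, a nontrivial $A$ needs $N\ge9$. For $Sp(2)$, a nontrivial $A$ is $\rep5+\rep1$ or its conjugate. Then $(n_{10},n_5)=\pm(1,-1)$, which is outside the range (\ref{eq:free}).

Now take $N\ge4$. For $SU(N)$ and $SO(N)$ we have $N_*\ge4$, so (\ref{eq:sumrule}) has no solution with $1\le g\le3$. For $Sp(N)$ the number $N-12$ is even, so $g=2$ and $N=10$ or $14$. In both cases $\dim A\le18$. Only the representations (\ref{eq:small}) can then occur, and at most one summand has dimension 10 or 15.
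\begin{itemize}
\item $Sp(10)$ requires $\dim A=14$, $\nu(A)=-1$ and $a(A)=0$. So $A$ contains a $\brep{10}$. The remaining four dimensions are singlets and cannot cancel its anomaly.
\item $Sp(14)$ requires $\dim A=18$, $\nu(A)=1$ and $a(A)=0$. So $A$ contains a $\brep{15}$ or a $\rep{10}$. A $\brep{15}$ leaves only three singlets and is anomalous. With a $\rep{10}$, the remaining eight dimensions must be $\brep5+3\times\rep1$.
\end{itemize}
The last case is the solution found in~\cite{BCT}. We have shown the following.

\medskip
\noindent\emph{Among all $SU$, $SO$ and $Sp$ theories with preons in arbitrary $SU(5)$ representations, the only spectator-free spectrum is that of $Sp(14)$ with $A=\rep{10}+\brep5+3\times\rep1$. It has two composite generations.}
\medskip

Since $b(A)=2$ and $\t N\ge2$, every such model has
\begin{equation}
N_{mess}\ge8,\qquad \Delta b\ge24 .
\end{equation}
The second bound is the more serious, because it cannot be evaded by making the messengers heavy. The MSSM couplings meet at $M_G\approx2\times10^{16}$ GeV with $\alpha_0^{-1}\approx24$. Avoiding a one-loop Landau pole requires $\Delta b\,\ln(M_G/\Lambda)<2\pi\alpha_0^{-1}$, that is, $\Lambda\gtrsim4\times10^{13}$ GeV.

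The dimensional hierarchy models of~\cite{BCT} do not help. Add to $Sp(N)$ an antisymmetric tensor with $W=\Tr\,U^{k+1}$. There are then $k$ mesons in $\Lambda^2R$, and $\t N=k(N_f-4)-N$~\cite{Intr}. With SM-neutral magnetic color, the net chirality is that of $k\,\Lambda^2R+\t N\,\overline R$. By (\ref{eq:squares}) its indices are $N\,a(R)$ and $(N-12k)\,c(R)$. Hence $g=(N-12k)\,\nu(R)$, which forces $g=2$ and $N=12k\pm2$. An anomaly-free $R$ with $\nu\ne0$ has $b(R)\ge2$, so $\Delta b\ge40$ for $k\ge2$.

\section{Preons in incomplete multiplets}\label{sec:SU8}

Coupling unification requires the preons to be universal, but it does not require them to fill $SU(5)$ multiplets. From now on they may be in any representation of $SU(3)\times SU(2)\times U(1)_Y$.

\subsection{The $SU(8)$ theory}\label{subsec:model}

We use Pati--Salam notation as a shorthand, although only the SM group is gauged. With hypercharges as subscripts,
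\begin{equation}
\begin{array}{ll}
\rep4=(\rep3,\rep1)_{1/6}+(\rep1,\rep1)_{-1/2}, & \qquad b_i=(\frac15,0,\frac12),\\[3pt]
\rep2_L=(\rep1,\rep2)_0, & \qquad b_i=(0,\frac12,0),\\[3pt]
\rep2_R=(\rep1,\rep1)_{1/2}+(\rep1,\rep1)_{-1/2}, & \qquad b_i=(\frac3{10},0,0).
\end{array}
\end{equation}
One generation, including a right-handed neutrino, is $\rep4\otimes\rep2_L+\rep2_R\otimes\brep4$. Consider $SU(N)$ with $N=4+2g$ and
\begin{equation}\label{eq:AB}
A=\rep4+g\times\rep2_R,\qquad B=\brep4+g\times\rep2_L .
\end{equation}
Then $A\otimes B$ consists of $g$ generations and the self-conjugate representations $\rep4\otimes\brep4$ and $g^2\times(\rep2_R\otimes\rep2_L)$. The preons are anomaly-free. In particular $\Tr_AY=\Tr_BY=0$, so the mixed $SU(N)^2U(1)_Y$ anomaly vanishes. These theories are therefore spectator-free. Their preons contribute
\begin{equation}
b_i(A+B)=\left(\frac25+\frac{3g}{10},\;\frac g2,\;1\right).
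\end{equation}
The two conditions for universality have the common solution $g=2$. In this family, unification selects two composite generations and $N=8$.

We take $R_0$ to be one neutral flavor. The electric theory is
\begin{center}
\begin{tabular}{c|cl}
 &$SU(8)$& SM\\ \hline
$Q=(Q_0,\,Q_4,\,Q_R^a)$&$\Box$&$\rep1+\rep4+2\times\rep2_R$\\
$\t Q=(\t Q_0,\,\t Q_4,\,\t Q_L^a)$&$\overline\Box$&$\rep1+\brep4+2\times\rep2_L$
\end{tabular}
\end{center}
with $a=1,2$, together with an elementary third generation and the Higgs doublets. Since $N_f=N+1$, the theory confines and the magnetic quarks are its baryons~\cite{Seiberg}. We decompose the composites as
\begin{equation}
\Phi=\begin{pmatrix}Y&\t Z\\ Z&\phi\end{pmatrix},\quad
\phi=\begin{pmatrix}\frac12S\,{\bf 1}_4+X'&\Psi\\ \Psi^c&\Delta\end{pmatrix},\quad
q=(\chi,\rho),\quad \t q=(\t\chi,\t\rho),
\end{equation}
where $X'$ is traceless. Their quantum numbers are
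\begin{center}
\begin{tabular}{c|l|c}
 & SM &$(b_1,b_2,b_3)$\\ \hline
$Y,\chi,\t\chi,S$& neutral &$(0,0,0)$\\
$\Psi,\Psi^c$& two generations &$(4,4,4)$\\
$X'$&$(\rep8,\rep1)_0+(\rep3,\rep1)_{2/3}+(\brep3,\rep1)_{-2/3}+(\rep1,\rep1)_0$&$(\frac85,0,4)$\\
$\Delta$&$4\times[(\rep1,\rep2)_{1/2}+(\rep1,\rep2)_{-1/2}]$&$(\frac{12}5,4,0)$\\
$Z,\t Z,\rho,\t\rho$&$A+B+\overline A+\overline B$&$(2,2,2)$
\end{tabular}
\end{center}
The 31 fields $E=(X',\Delta)$ together form a universal set with $b=4$. They carry the invariant nondegenerate quadratic form $\Tr X'^2+\Delta\cdot\Delta$, where the four doublet indices of $\Delta$ (left, right and the two family indices) are contracted with epsilon tensors. We choose an orthonormal basis in which this form is $E\cdot E=\sum_I(E^I)^2$.

The model has $N_{mess}=2$ and $\Delta b=8-4=4$. For comparison, we evaluate the same quantities for the four $U(2)$-symmetric models of~\cite{BCT}, including their spectators in $\Delta b$:
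\begin{center}
\begin{tabular}{l|c|c|c}
 & spectators &$N_{mess}$&$\Delta b$\\ \hline
$Sp(8)$, class $Sp-1$&$\brep{15}+\brep{10}+4\times\brep5$&4&12\\
$Sp(8)$, class $Sp-2$&$\rep{45}$&6&21\\
$Sp(12)$, class $Sp-3$&$\brep{15}+\brep5$&6&19\\
$Sp(14)$, class $Sp-4$& none &8&24\\ \hline
$SU(8)$& none &2&4
\end{tabular}
\end{center}

\subsection{Minimality}\label{subsec:min}

Consider any theory in (\ref{eq:table}) such that $\phi$ consists of $g\ge2$ generations and a self-conjugate remainder. Assume that its preon flavor representation $R$ is universal. We show that $N\,b(R)\ge8$.

The number $b(R)=b_3(R)$ is a multiple of $\frac12$. The representation $P$ must carry color. Its $SU(3)^3$ anomaly vanishes, since that of $\phi$ is $N$ times as large and is zero. Thus $b(R)\ge b_3(P)\ge1$.

Suppose first that $b(R)\ge\frac32$. Two generations need $\dim\phi\ge30$, which by (\ref{eq:table}) implies $N\ge6$ for all three groups. Then $N\,b(R)\ge9$.

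Suppose next that $b(R)=1$. Then $P$ consists of one $(\rep3,\rep1)_y$, one $(\brep3,\rep1)_{y'}$, at most two colorless doublets, and singlets. For $SO$ and $Sp$, each doublet combines in $\phi$ with both the $\rep3$ and the $\brep3$. The net number of quark doublets would then vanish, so the group is $SU(N)$.

Exchanging $A$ and $B$ if necessary, put the $\rep3$ in $A$. A net number $g\ge2$ of $(\rep3,\rep2)_{1/6}$ is possible only if $g=2$, there are two doublets in $B$ with hypercharge $z=\frac16-y$, and the $\brep3$ is also in $B$. The single color octet in $\phi$ must be self-conjugate, so $y'=-y$.

Let $\{\alpha\}$ and $\{\beta\}$ be the hypercharges of the singlets in $A$ and $B$, counted with multiplicity. The color triplets in $\phi$ that are weak singlets are $\rep3_{y+\beta}$ and $\brep3_{\alpha-y}$. Their net content must be $2\times(\brep3_{-2/3}+\brep3_{1/3})$. This says that
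\begin{equation}
\{\alpha+z\}=\{z-\beta\}\cup\{\tfrac12,\tfrac12,-\tfrac12,-\tfrac12\}.
\end{equation}
The colorless doublets in $\phi$ are two copies of $\rep2_{\alpha+z}$, and their net content must be $2\times\rep2_{-1/2}$. Hence $\{z-\beta\}=\{-\frac12\}\cup\{r\}$, where the list $\{r\}$ is symmetric under $r\to-r$. Altogether,
\begin{equation}
A=\Big(\rep4+2\times\rep2_R+\sum_r\rep1_r\Big)\otimes\rep1_{-z},\qquad
B=\Big(\brep4+2\times\rep2_L+\sum_r\rep1_r\Big)\otimes\rep1_{z}.
\end{equation}
In particular $N\ge8$. Finally,
\begin{equation}
b_1(A+B)=1+\frac65\Big(Nz^2+\sum_rr^2\Big),\qquad b_2(A+B)=b_3(A+B)=1 .
\end{equation}
So $b(R)=1$ forces $z=0$, every $r=0$, and $R_0$ neutral. We have shown the following.

\medskip
\noindent\emph{In a spectator-free model with at least two composite generations and universal preons, the preons contribute at least 8 to each beta function. Equality holds only for $SU(8)$ with (\ref{eq:AB}) at $g=2$, plus neutral flavors. With two composite generations, $\Delta b=4$ is therefore the minimum.}
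\medskip

The bound $b_3(P)\ge1$ also shows that $N_{mess}=2$ cannot be lowered.

\section{Metastable SUSY breaking in the $SU(8)$ theory}\label{sec:vacuum}

The chiral flavors $Q_R$ and $\t Q_L$ cannot be given masses. This needs attention, because in SQCD with massless flavors the corresponding mesons are not lifted at one loop~\cite{FU} and are unstable at two loops~\cite{GKK}. Here those mesons are the fields $\Delta$, which admit a supersymmetric mass.

We deform the electric theory by
\begin{equation}\label{eq:Wel}
W_{el}=m_0\,Q_0\t Q_0+m_4\,\Tr(Q_4\t Q_4)
+\frac1{2M_f}\left(\lambda_4+\lambda_6\frac{\Tr(Q_4\t Q_4)}{M_f^2}\right)(Q\t Q)_E\cdot(Q\t Q)_E .
\end{equation}
Here $M_f=\Lambda/\epsilon$ is the flavor scale, and $(Q\t Q)_E$ denotes the components of the meson that make up $E$. No new fields are involved. The anomaly-free $\mathbb Z_3$ symmetry $Q\to e^{2\pi i/3}Q$ allows $\lambda_6$ and forbids $m_0$, $m_4$ and $\lambda_4$, so these three can be small.

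In terms of canonically normalized composites,
\begin{equation}\label{eq:Wmag}
W=h\left(\chi Y\t\chi+\chi\t Z\t\rho+\rho Z\t\chi+\rho\phi\t\rho\right)-h\mu_1^2\,Y-F\,S+\tfrac12(m+\kappa S)\,E\cdot E .
\end{equation}
The parameters are $h\mu_1^2\sim m_0\Lambda$, $F\equiv2h\mu_2^2\sim m_4\Lambda$, $m\sim\lambda_4\epsilon\Lambda$ and $\kappa\sim\lambda_6\epsilon^3$, and we take them positive. As in~\cite{ISS}, we drop the ninth-order term $\det\Phi$ and K\"ahler corrections suppressed by $\Lambda$. We work in the regime
\begin{equation}\label{eq:regime}
\mu_2\ll\mu_1\ll\frac{h\Lambda}{4\pi},\qquad \kappa F\ll m^2,\qquad
x\equiv\frac{\kappa\mu_1}m\lesssim1,\qquad \delta\equiv\frac{93\,\kappa^2}{h^2}\ll1 .
\end{equation}

\subsection{Tree-level vacua}

At
\begin{equation}\label{eq:moduli}
\chi\t\chi=\mu_1^2,\qquad \rho=\t\rho=Z=\t Z=Y=E=0,
\end{equation}
all F-terms vanish except $W_S=-F$, so $V=F^2$. The fields $S$, $\Psi$, $\Psi^c$ and $\chi/\t\chi$ are undetermined.

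These configurations minimize the potential over a large region. Write $M=m+\kappa S$. Then $W_E=ME+hJ$, where $J$ is an orthogonal projection of $\rho\otimes\t\rho$, so that $|J|\le|\rho||\t\rho|$. For arbitrary field values,
\begin{align}
|W_S|^2&\ge F^2-hF|\rho||\t\rho|-\kappa F|E|^2,\nonumber\\
|W_Z|^2+|W_{\t Z}|^2&=h^2\left(|\t\chi|^2|\rho|^2+|\chi|^2|\t\rho|^2\right)\ge2h^2|\chi\t\chi||\rho||\t\rho|,\\
|W_E|^2&\ge\tfrac12|M|^2|E|^2-h^2|\rho|^2|\t\rho|^2 .\nonumber
\end{align}
The other F-terms and the SM D-terms are non-negative. Adding,
\begin{equation}\label{eq:bound}
V-F^2\ge\left(\tfrac12|M|^2-\kappa F\right)|E|^2+h^2|\rho||\t\rho|\left(2|\chi\t\chi|-2\mu_2^2-|\rho||\t\rho|\right).
\end{equation}
In the regime (\ref{eq:regime}) both brackets are positive out to a distance of order $\mu_1$ from the point $S=0$, $\chi=\t\chi=\mu_1$ of (\ref{eq:moduli}).

At that point, with $\Psi=\Psi^c=0$, the squared scalar masses are:
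\begin{itemize}
\item $h^2(\mu_1^2\pm\mu_2^2)$ for the components $\rho_4,\t\rho_4$;
\item $h^2\mu_1^2$ for the other components of $\rho,\t\rho$, and for $Z,\t Z$;
\item $2h^2\mu_1^2$ for $Y$ and $\delta\chi+\delta\t\chi$;
\item $m^2\pm\kappa F$ for $E$.
\end{itemize}
All are positive, so the only flat directions of the F-term potential are those listed after (\ref{eq:moduli}).

\subsection{One-loop potential}

The phase of $\chi/\t\chi$ is the Goldstone boson of preon baryon number. For its modulus we write $|\chi|=\mu_1e^\eta$ and $|\t\chi|=\mu_1e^{-\eta}$. Appendix~\ref{app:K} gives the one-loop potential at order $F^2$, with the $(\rho,Z)$ contribution expanded to second order in the fields:
\begin{equation}\label{eq:V1}
V_1=\frac{h^2F^2}{96\pi^2}\left[\frac{|S|^2+\frac12|\Psi|^2+\frac12|\Psi^c|^2}{\mu_1^2}+8\eta^2+\delta\,\ln\left|1+\frac{xS}{\mu_1}\right|^2\right].
\end{equation}
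Higher orders in $F$ are suppressed by $(\mu_2/\mu_1)^4$ and $(\kappa F/m^2)^2$.

With $\sigma=S/\mu_1$, there is a stationary point at $\Psi=\Psi^c=\eta=0$ and
\begin{equation}
\sigma=\frac{-1+\sqrt{1-4\delta x^2}}{2x}\approx-\delta x .
\end{equation}
This is small, which justifies the expansion. The Hessian of $|\sigma|^2+\delta\ln|1+x\sigma|^2$ has eigenvalues proportional to $1\pm\delta x^2/(1+x\sigma)^2$, and both are positive. Every scalar of the strong sector except the Goldstone boson thus has a positive squared mass, at tree level or at one loop, and higher loops are small corrections. The vacuum is a local minimum and preserves the SM group.

The only light SM-charged composites are the two generations. The light neutral states include the goldstino, the Goldstone boson and its fermionic partner, and two right-handed neutrinos.

For the lifetime we use the same parametric estimate as~\cite{ISS}. By (\ref{eq:bound}) and (\ref{eq:V1}), states of lower energy lie at a distance at least of order $\mu_1$. The energy density released is at most $F^2$. The bounce action is therefore at least of order $\mu_1^4/F^2\sim(\mu_1/\mu_2)^4/h^2\gg1$.

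The superpotential (\ref{eq:Wel}) is not the most general one allowed by the symmetries. Terms $\mu_SS^2$ and $\kappa_SS^3$ must satisfy $|\mu_S|F\ll m_S^2\mu_1$ and $|\kappa_S|F\ll m_S^2$, where $m_S^2=h^2F^2/96\pi^2\mu_1^2$. We have also omitted operators that mix $\Delta$ with the elementary Higgs. These choices are stable by the non-renormalization theorem, but we do not derive them from a symmetry. The spectator-free model of~\cite{BCT} similarly excludes the supersymmetry breaking singlet from its meson mass term.

\subsection{Soft masses and flavor}

From (\ref{eq:V1}), all composite squarks and sleptons receive the same direct mass,
\begin{equation}\label{eq:mPsi}
m_\Psi=\frac{hF}{8\sqrt3\,\pi\,\mu_1}.
\end{equation}
The degeneracy between the two families is enforced by the $SU(2)\times SU(2)$ family symmetry of (\ref{eq:Wel}).

For the gauge-mediated masses we use the leading-order formulas of~\cite{GR,CFS}. Messengers with mass eigenvalues $M_r(S)$ and indices $b_{i,r}$ give
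\begin{equation}
M_i=\frac{\alpha_i}{4\pi}F\,\partial_S\sum_rb_{i,r}\ln|M_r|^2,\qquad
m^2_{\t f}=\sum_iC_i\Big(\frac{\alpha_i}{4\pi}\Big)^2F^2\,\partial_S\partial_{\bar S}\sum_rb_{i,r}\big(\ln|M_r|^2\big)^2,
\end{equation}
where $C_i$ are the quadratic Casimirs of the sfermion. The fields $E$ have mass $m+\kappa S$ and total index 4. The $(\rho_4,Z_4)$ sector consists of two pairs $\rep4+\brep4$, each with index $\hat b_i=(\frac25,0,1)$. By Appendix~\ref{app:K} their masses are $h\mu_1e^{\pm\theta}$ with $\theta\approx|S|/4\mu_1$. Setting $\Lambda_E=\kappa F/m$, we find
\begin{equation}\label{eq:soft}
M_i=\frac{\alpha_i}{\pi}\,\Lambda_E,\qquad
m_{\t f}^2=2\sum_iC_i\Big(\frac{\alpha_i}{4\pi}\Big)^2\left(4\Lambda_E^2+\hat b_i\,\frac{F^2}{4\mu_1^2}\right),
\end{equation}
with each coupling evaluated at the relevant threshold.

The composites $E$, which had to be made massive in any case, thus give all three gauginos a mass at first order in $F$. This agrees with the theorem of~\cite{KS}, since the pseudomoduli space becomes unstable near the distant point $S=-m/\kappa$. The ratio $m_\Psi/M_3=h/(8\sqrt3\,\alpha_3\,x)$ is adjustable, and for $x$ somewhat below one the composite sfermions are the heaviest MSSM superpartners. Their negative feedback on the third generation is estimated in Appendix~\ref{app:neg}.

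Yukawa couplings arise as in~\cite{FK,BCT}. Each composite leg costs a factor $\epsilon$, so the entries are of order $\epsilon^2$ within the first two generations, $\epsilon$ for their mixing with the third, and 1 for the third. As in the $U(2)$ models of~\cite{BCT}, the splitting between the first two generations requires further structure.

\section{Unification}\label{sec:unif}

\subsection{Running of the gauge couplings}

Relative to the MSSM, the beta functions gain 4 above $m$ and a further 2 above $h\mu_1$. Above $\Lambda$ the composites are replaced by the preons, and the total excess \emph{drops} from 6 to 4. The corresponding numbers for the $Sp(14)$ model, counting all its composites, are 36 and 24.

The strongly coupled region near $\Lambda$ does not spoil unification. At leading order in the SM couplings, its effect on $\alpha_i^{-1}$ is determined by the two-point functions of the flavor currents. Up to the small deformations (\ref{eq:Wel}), the strong dynamics is invariant under $SU(9)\times SU(9)$ and under the exchange of the two factors. All SM generators are traceless in each factor. The effect is therefore a single function times $b_i(A)+b_i(B)=1$, to all orders in the $SU(8)$ coupling.

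At one loop the couplings consequently meet at the MSSM scale $M_G$, with
\begin{equation}\label{eq:alphaG}
\alpha_G^{-1}=\alpha_0^{-1}-\frac1{2\pi}\left(4\ln\frac{M_G}m+2\ln\frac{\Lambda}{h\mu_1}\right),
\end{equation}
up to a universal threshold correction at $\Lambda$. Lowering $\Lambda$ makes the unified coupling weaker, which is the opposite of what happens in \S\ref{subsec:sols}. For any $\Lambda\le M_G$, the right side is positive once $m$ and $h\mu_1$ exceed about $3\times10^5$ GeV.

We have given $X'$ and $\Delta$ a common mass, and no symmetry enforces this. If the masses differ, the analysis of the vacuum is essentially unchanged. The prediction for $\alpha_3^{-1}(M_Z)$ is controlled by the combination $b_3-\frac{12}7b_2+\frac57b_1$, which is $\frac{36}7$ for $X'$ and $-\frac{36}7$ for $\Delta$. It therefore shifts by $\frac{18}{7\pi}\ln(m_\Delta/m_{X'})$. The two masses should agree to within a factor of about two.

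\subsection{Examples}

The following two points satisfy (\ref{eq:regime}). We take $h=0.5$ and $\alpha_0^{-1}=24$, and dimensionful entries are in GeV.
\begin{center}
\begin{tabular}{c|ccccc|ccc}
 &$\Lambda$&$\mu_1$&$m$&$\kappa$&$F$&$\alpha_G^{-1}$&$m_{3/2}$&$\mu_1^4/F^2$\\ \hline
I&$2\cdot10^{15}$&$2\cdot10^{11}$&$10^9$&$10^{-3}$&$3\cdot10^{17}$&10&$7\cdot10^{-2}$&$2\cdot10^{10}$\\
II&$10^{11}$&$2\cdot10^{8}$&$10^7$&$10^{-2}$&$3\cdot10^{14}$&8&$7\cdot10^{-5}$&$2\cdot10^{4}$
\end{tabular}
\end{center}
Both have $x=0.2$ and $\Lambda_E=3\times10^5$ GeV. This gives $m_\Psi\approx17$ TeV, a gluino near 7 TeV and a gravitino LSP.

At point I we may take $\epsilon=0.1$ and $M_f=M_G$, so that no unspecified physics enters below the unification scale. At point II the compositeness scale is more than two orders of magnitude below the lowest value open to any spectator-free $SU(5)$ model. There $M_f<M_G$, and any charged fields that generate the higher-dimension operators must be added to (\ref{eq:alphaG}).

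\section{Conclusions}

We have settled the classification of spectator-free single-sector models in SQCD with preons in $SU(5)$ multiplets. The sum rule (\ref{eq:sumrule}) leaves only the $Sp(14)$ spectrum, so its large beta functions cannot be avoided by a different classical group or by larger representations.

With incomplete multiplets the problem raised in~\cite{BCT} has a solution. The $SU(8)$ theory generates the chirality of two families, breaks supersymmetry in a calculable vacuum, supplies its own messengers and preserves coupling unification. It adds no elementary field to the MSSM other than the preons and their gauge multiplet. Its excess beta function is three times smaller than that of the most economical model of~\cite{BCT} with spectators, and it is the smallest possible in the class we have studied.

The model has limitations. The couplings unify, but the preons do not fit into a four-dimensional $SU(5)$ theory, so the explanation of the common coupling at $M_G$ must lie elsewhere, as in string constructions with such states~\cite{RW}. The heavy fields $(\rho,Z)$ carry fractional electric charge and the lightest of them is stable, so reheating must occur well below $h\mu_1$. The superpotential is non-generic and includes one approximate equality of masses. We have treated the running at one loop and have not addressed the $\mu$ problem. It would be interesting to derive (\ref{eq:Wel}) from a more symmetric theory, and to see whether a chiral strong sector can evade the sum rule while keeping $SU(5)$.

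\appendix

\section{The one-loop K\"ahler potential}\label{app:K}

At order $F^2$ the one-loop potential is $V_1=-F^2\,\partial_S\partial_{\bar S}K_1$, where~\cite{GRU,ISS}
\begin{equation}
K_1=-\frac1{32\pi^2}\Tr\,{\cal M}^\dagger{\cal M}\left(\ln\frac{{\cal M}^\dagger{\cal M}}{\Lambda_0^2}-1\right).
\end{equation}
Here $\cal M$ is the supersymmetric mass matrix on (\ref{eq:moduli}) and $\Lambda_0$ is a cutoff. The matrix splits into three blocks.

The $(Y,\chi,\t\chi)$ block is independent of $S$ and does not contribute. The $E$ block is $m+\kappa S$ times the $31\times31$ identity. It gives $(31\kappa^2F^2/32\pi^2)\ln|m+\kappa S|^2$ up to a constant, which is the last term of (\ref{eq:V1}).

The third block is a Dirac mass matrix between $(\rho,\t Z)$ and $(\t\rho,Z)$, and is counted twice in the trace. A singular value decomposition of $\phi$ reduces it to eight matrices
\begin{equation}
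h\begin{pmatrix}s&\t\chi\\ \chi&0\end{pmatrix},
\end{equation}
one for each singular value $s$. The squared masses $h^2\lambda_\pm$ obey
\begin{equation}
\lambda_++\lambda_-=|\chi|^2+|\t\chi|^2+s^2,\qquad \lambda_+\lambda_-=|\chi\t\chi|^2 .
\end{equation}

At $\eta=0$ the solution is $\lambda_\pm=\mu_1^2e^{\pm2\theta}$ with $\sinh\theta=s/2\mu_1$. Using $4\theta\sinh2\theta=2s^2/\mu_1^2+s^4/6\mu_1^4+\dots$, we obtain
\begin{equation}
\sum_\pm\lambda_\pm(\ln\lambda_\pm-1)={\rm const}+s^2(\ln\mu_1^2+1)+\frac{s^4}{6\mu_1^2}+O(s^6).
\end{equation}
For $\eta\ne0$, the first-order shifts of the eigenvalues are $s^2|\chi|^2/(|\chi|^2-|\t\chi|^2)$ and $-s^2|\t\chi|^2/(|\chi|^2-|\t\chi|^2)$. The coefficient of $s^2$ then becomes
\begin{equation}
\ln\mu_1^2+2\eta\coth2\eta=\ln\mu_1^2+1+\tfrac43\eta^2+\dots
\end{equation}
After absorbing a wave function renormalization,
\begin{equation}
K_1\supset-\frac{h^2}{16\pi^2}\left[\frac43\,\eta^2\,\Tr\,\phi^\dagger\phi+\frac{\Tr(\phi^\dagger\phi)^2}{6\mu_1^2}\right].
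\end{equation}
The $S$-dependent parts of the traces at $E=0$ are
\begin{equation}
\Tr\,\phi^\dagger\phi\supset|S|^2,\qquad
\Tr(\phi^\dagger\phi)^2\supset\tfrac14|S|^4+\tfrac12|S|^2\left(|\Psi|^2+|\Psi^c|^2\right).
\end{equation}
Differentiating gives the remaining terms of (\ref{eq:V1}). Keeping $X'$ in the quartic trace shows that it acquires a soft squared mass $2m_\Psi^2$.

\section{Feedback on the elementary sfermions}\label{app:neg}

Scalars with soft masses $m_r^2$ contribute $8\sum_iC_i(\alpha_i/4\pi)^2\sum_rb_{i,r}m_r^2$ to $dm_{\t f}^2/d\ln\mu$. This can drive the third generation tachyonic~\cite{AHM}. The composite generations contribute between $h\mu_1$ and $m_\Psi$, and $X'$ contributes between $h\mu_1$ and $m$.

We estimate the effect at leading logarithm with fixed gauge couplings. For each gauge factor, the ratio of the negative term to the positive term in (\ref{eq:soft}) is
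\begin{equation}
r_i=\frac{4m_\Psi^2\left[4\ln(h\mu_1/m_\Psi)+2\,b_i(X')\ln(h\mu_1/m)\right]}{4\Lambda_E^2+\hat b_i\,F^2/4\mu_1^2}.
\end{equation}
At point I this gives $(r_1,r_2,r_3)\approx(0.16,0.21,0.13)$. At point II the logarithms, and hence the ratios, are smaller. The gaugino contribution to the running, which we have left out, is positive. At both points the feedback is well below the positive gauge-mediated masses.

\end{document}
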